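# Seifert surgeries without seiferters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Motegi conjectured that whenever integral surgery on a knot in $S^3$ gives a Seifert fiber space, some trivial knot of $S^3$ becomes a fiber. We disprove this conjecture. For every nonzero integer slope there are infinitely many hyperbolic counterexamples. Consequently the Seifert Surgery Network of Deruelle, Miyazaki and Motegi has infinitely many components, and not every Seifert surgery arises from a torus knot by twisting along seiferters and annular pairs. The obstruction is a genus bound for knots whose Seifert surgery has a seiferter.

## 1. Introduction

Write $K(r)$ for the result of $r$-surgery on a knot $K\subset S^3$. A pair $(K,m)$ with $m\in\mathbb Z$ is a *Seifert surgery* if $K(m)$ has a Seifert fibration, possibly with a degenerate fiber. A *seiferter* for $(K,m)$ is a knot $c\subset S^3-K$ which is trivial in $S^3$ and is a fiber of some Seifert fibration of $K(m)$. We include the "irrelevant" seiferters excluded in [DMM3]. This only strengthens our results.

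Twisting along a seiferter, or along an annulus cobounded by a pair of seiferters, gives another Seifert surgery. These twists are the edges of the *Seifert Surgery Network* [DMM1, DMM3], whose vertices are the Seifert surgeries. The theory has two basic problems.

**Seiferter Conjecture** (Miyazaki–Motegi [MM]; see also [Ga1]). Every Seifert surgery has a seiferter.

**Connectivity Problem** ([DMM1], [DEMM]). Is every vertex of the network joined by a path to a surgery on a torus knot?

Previous results were affirmative. Paths to torus knots have been found for Seifert surgeries on graph knots [DMM1], for Berge's lens surgeries [DMM1, DMM2], and for Eudave-Muñoz's surgeries [DEMM]. The surgeries of [MMM] and [EJMM], which do not come from Dean's primitive/Seifert construction, also have seiferters. The paper [DMM3] studies the edges leaving torus knots. To our knowledge, no Seifert surgery had been shown to lack a seiferter.

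We answer both problems in the negative. Let $T$ be the right-handed trefoil. For $m\ge1$ put
$$Y_m=T\Big(\frac{-m}{2m+1}\Big).$$
This is a Seifert fiber space over $S^2(2,3,13m+6)$. For example, $Y_1$ is the Brieskorn sphere $\Sigma(2,3,19)$.

**Theorem A.** *Fix $m\ge1$, and define $u_{-1}=u_0=1$ and $u_{j+1}=(m+2)u_j-u_{j-1}$. There are hyperbolic knots $K_{m,j}$, $j\ge1$, with*
$$K_{m,j}(-m)\cong Y_m,\qquad \Delta_{K_{m,j}}(t)=1+(t-2+t^{-1})\sum_{i=-m}^{m}t^{\,iu_j}.$$
*For $j\ge26$, the Seifert surgery $(K_{m,j},-m)$ has no seiferter.*

Mirror images give the positive slopes. Both endpoints of an edge of the network have a seiferter, so we obtain the following.

**Corollary.** *For every nonzero integer slope, the Seifert Surgery Network has infinitely many isolated vertices with that slope, all on hyperbolic knots. In particular, it has infinitely many components containing no surgery on a torus knot.*

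The obstruction is the following general theorem. We have not tried to optimize its constant, or the number 26 above.

**Theorem B.** *Let $m\neq0$. Suppose that a seiferter for $(K,m)$ is a fiber of a nondegenerate Seifert fibration of $K(m)$ whose exceptional fibers have indices $a_1,\dots,a_k$. Then*
$$g(K)\le 250\,(k+1)\,(m\,a_1\cdots a_k)^2 .$$
*Moreover, for each rational homology sphere $Y$, the genus of $K$ is bounded over all Seifert surgeries $(K,m)$ that yield $Y$ and have a seiferter.*

Teragaito [Te] constructed hyperbolic knots of unbounded genus whose $4$-surgeries are one fixed small Seifert fiber space (see also [Ga2, §1]). By Theorem B, all but finitely many of these surgeries have no seiferter. Thus Sections 2 and 3, together with [Te], already disprove the conjecture. Sections 4–6 give examples for all nonzero slopes. We do not treat slope $0$, or the conjecture on spreaders in [DMM3].

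The idea behind Theorem B is as follows. Since a seiferter $c$ is unknotted, surgery on $c$ turns $S^3$ into a lens space. Since $c$ is a fiber, a whole interval of these surgeries turns $K(m)$ into an L-space. So $K$ becomes a knot in a lens space with an L-space surgery, even if $K(m)$ is not an L-space. A theorem of J. and S. Rasmussen then bounds the Newton polygon of the Alexander polynomial of $K\cup c$ in an interval of directions. In earlier work, Gainullin [Ga1] used surgery on seiferters to produce knots in lens spaces, and Motegi [Mo] used twisting along seiferters to produce L-space knots.

**Conventions.** The polynomial $\Delta_K$ is symmetric with $\Delta_K(1)=1$, and $\deg\Delta_K$ is its top exponent. The *span* of a Laurent polynomial is its top exponent minus its bottom exponent. The symbol $\doteq$ means equality up to a unit.

## 2. Unknots with L-space surgeries

Let $N$ be a compact oriented 3-manifold with torus boundary and $b_1(N)=1$, and let $\varphi:H_1(N)\to\mathbb Z$ be onto. We expand the Turaev torsion $\tau(N)$ as a series in the direction of increasing $\varphi$. It is defined up to translation by $H_1(N)$. Its coefficients are $0$ where $\varphi\ll0$ and $1$ where $\varphi\gg0$.

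**Lemma 2.1** (Rasmussen–Rasmussen). *Suppose that $\alpha\ne\beta$ are L-space filling slopes of $N$, oriented so that $\varphi(\alpha),\varphi(\beta)>0$. Then all coefficients of $\tau(N)$ are $0$ or $1$, and its support $S\subset H_1(N)$ satisfies*
$$S+a\alpha+b\beta\subset S\qquad\text{for all coprime } a,b\ge1 .$$

*Proof.* The first assertion is [RR, Propositions 1.3 and 1.4]. By [RR, Theorem 1.6], the L-space slopes form an interval missing the rational longitude. Furthermore, no slope in the interior of this interval maps to a difference $x-y$ with $x\notin S$, $y\in S$ and $\varphi(x)>\varphi(y)$. The slopes $a\alpha+b\beta$ lie in the interior. ∎

Let $K\cup c$ be a link with linking number $w\ge0$, and let $m\ne0$. A slope $r$ on $c\subset S^3$ is also a slope on $c\subset K(m)$. There the rational longitude is $r=w^2/m$. We call
$$s=r-w^2/m$$
the *normalized coefficient*. It is the surgery coefficient measured from the rational longitude, so it depends only on the pair $(K(m),c)$ and the slope.

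**Theorem 2.2.** *Suppose that $c$ is trivial in $S^3$. Let $A\ge1$, and let $\mathcal I\subset[-A,A]$ be an interval of length $\ell>0$. Suppose that surgery on $c\subset K(m)$ gives an L-space for every normalized coefficient $s\in\mathcal I\cap\mathbb Q$. Then*
$$w\le4|m|\sqrt A\qquad\text{and}\qquad \deg\Delta_K\le 87\,m^2A^{3/2}/\ell .$$

*Proof.* Let $X$ be the exterior of $K\cup c$, and let $x,y\in H_1(X)$ be the meridians of $K$ and $c$. The torsion of $X$ is the Alexander polynomial $\Delta(x,y)$. By the Torres formulas and the triviality of $c$, we may normalize it so that
$$\Delta(1,y)=\frac{y^w-1}{y-1},\qquad \Delta(x,1)\doteq\frac{x^w-1}{x-1}\,\Delta_K(x).\tag{1}$$

Take a reduced fraction $r=p/q$ with $p>0$ and $s=r-w^2/m\in\mathcal I$. Let $N$ be the $r$-filling of $X$ along $c$. On the boundary torus of $K$, the meridian $\alpha$ fills $N$ to a lens space, and the slope $\beta$ of $m$-surgery fills $N$ to an L-space. So Lemma 2.1 applies.

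We will use the standard Dehn filling formula for torsion [Tu]. If $\kappa$ is the core of the filling solid torus, then $(1-\kappa)\tau(N)\doteq\Delta(x,y)$ under any homomorphism from $\mathbb Z[H_1(N)]$ to a field for which $\kappa\not\mapsto1$.

### The case $w>0$

Take $p$ to be a prime larger than both $w$ and the $y$-span of $\Delta$. The corresponding values of $s$ are dense in $\mathcal I$. Now $H_1(N)=\langle t\rangle\cong\mathbb Z$, with
$$x=t^p,\qquad y=t^{-qw},\qquad \kappa=t^{\pm w}.$$
Suitably oriented, $\alpha=t^p$ and $\beta=t^n$, where
$$n=|mp-qw^2|=|qms|>0 .$$
Therefore
$$D(t):=\Delta(t^p,t^{-qw})=(1-t^w)\sum_{v\in S}t^v.\tag{2}$$
Here $S\subset\mathbb Z$ is bounded below, contains all large integers, and satisfies
$$S+ap+bn\subset S\qquad\text{for coprime }a,b\ge1.\tag{3}$$
The sign in (2) is correct because both sides are Laurent polynomials with value $w$ at $t=1$.

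**Step 1: the span of $D$.** For $i\in\mathbb Z$, define an integer $\rho(i)$, depending only on $i$ modulo $p$, by
$$\#\{v\in S: v\equiv i \!\!\pmod p,\ v<u\}=\frac{u-\rho(i)}p\qquad\text{for all large }u\equiv i\!\!\pmod p .$$
If the elements of $S$ in this residue class form a ray, then $\rho(i)$ is its first term. Put $R(k)=\rho(kw)$.

Sum the coefficients on both sides of (2) over all exponents congruent to $kw$ modulo $p$. Since $D(t)\equiv\Delta(1,t^{-qw})$ modulo $t^p-1$, formula (1) gives
$$R(k)-R(k-1)=w-p\,\epsilon(k),\qquad \epsilon(k)=\#\{0\le j<w: k\equiv-qj\!\!\pmod p\}.\tag{4}$$
So the $p$-periodic function $R$ rises by at most $w$ at each step. As $w$ is prime to $p$, it follows that $\max\rho-\min\rho\le(p-1)w$.

If $v\in S$, then $v+n+ap\in S$ for all $a\ge1$ by (3). Hence $\rho(v+n)\le v+n+p$. If $v\notin S$, then $v-n-ap\notin S$ for all $a\ge1$. Hence $\rho(v-n)\ge v-n$. Thus
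$$\min S\ge\min\rho-n-p,\qquad \max(\mathbb Z- S)\le\max\rho+n .$$
By (2),
$$\operatorname{span}D=\max(\mathbb Z- S)+w-\min S\le p(w+1)+2n.\tag{5}$$

**Step 2: the linking number.** Suppose that $w>4|m|\sqrt A$. Then
$$|r|\ge \frac{w^2}{|m|}-A>\frac{15}{16}\cdot\frac{w^2}{|m|}.$$
Put $d=|q|w$. We have
$$\frac np=\frac{|ms|}{|r|}<\frac1{15},\qquad \frac dp=\frac w{|r|}<\frac13,\qquad dw\ge |m|p-n\ge p-n .$$
The integers $-qj$ with $0\le j<w$ lie in a block of $d$ consecutive integers. Also $n\equiv\pm dw\pmod p$. Taking $a=1$ in (3) gives
$$\rho(i+bn)\le\rho(i)+p+bn\qquad(b\ge1).\tag{6}$$

Suppose first that $n\equiv dw$. Since $3d<p$, there is a $k$ such that $\epsilon$ vanishes on $(k,k+2d]$. By (4), and (6) with $b=2$,
$$2(p-n)\le2dw=R(k+2d)-R(k)\le p+2n .$$
This contradicts $n<p/15$.

Suppose instead that $n\equiv-dw$. Choose $k$ so that $(k-d,k]$ contains all the integers $-qj$. By (4), and (6) with $b=1$,
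$$w(p-d)=R(k-d)-R(k)\le p+n .$$
This is impossible, since $w>4$ and $p-d>2p/3$. Hence $w\le4|m|\sqrt A$.

**Step 3: the degree.** By the choice of $p$, distinct monomials of $\Delta(x,y)$ give distinct monomials of $D(t)$. Let $(i,j)$ be the difference of the exponent vectors of two monomials of $\Delta$. Dividing (5) by $|q|$ gives
$$|ri-wj|\le(w+1)|r|+2|ms| .$$
By Step 2, $w+1\le5|m|\sqrt A$ and $|r|\le17|m|A$. Thus
$$|ri-wj|\le87m^2A^{3/2}.$$
This holds for a dense set of $r$ in an interval of length $\ell$. Hence $|i|\,\ell\le2\cdot87m^2A^{3/2}$. By (1), some such difference has $|i|\ge2\deg\Delta_K$. This proves the theorem when $w>0$.

### The case $w=0$

Now $H_1(N)=\langle x\rangle\times\langle y\mid y^p\rangle$, and $\kappa$ generates the second factor. Also $\alpha=x$ and $\beta=x^{|m|}$. By Lemma 2.1,
$$\tau(N)=\sum_{j\in\mathbb Z/p}y^jf_j(x),\qquad f_j(x)=\sum_{i\in S_j}x^i,$$
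where $S_j+v\subset S_j$ for every integer $v>|m|$. Define $\rho_j$ by $\#\{i\in S_j:i<u\}=u-\rho_j$ for large $u$. Then
$$\min S_j\le\rho_j\le1+\max(\mathbb Z- S_j)\le\min S_j+|m|+1 .$$
So every exponent of $(1-x)f_j$ is within $|m|+1$ of $\rho_j$.

Let $\xi\ne1$ be a $p$-th root of unity. By the filling formula, the Laurent polynomial $\sum_j\xi^jf_j(x)$ equals $\Delta(x,\xi)$ up to a unit of $\mathbb C[x^{\pm1}]$. Its value at $x=1$ is $-\sum_j\xi^j\rho_j$, and this vanishes by (1). As this holds for every such $\xi$, all the $\rho_j$ are equal. Hence $(1-x)\sum_jf_j$ has span at most $2|m|+2$.

Up to a unit of $\mathbb Q[x^{\pm1}]$, this last polynomial is the order of the rational Alexander module of $N$. Choose a Seifert surface for $K$ disjoint from $c$. Let $V$ be its Seifert matrix, and let $\mathbf v$ be the vector of linking numbers of the basis curves with $c$. After $r$-surgery on $c$, the rational Seifert matrix is $V-r^{-1}\mathbf v\mathbf v^{T}$. So the order is also given by the symmetric polynomial
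$$\det\!\big(x^{1/2}V-x^{-1/2}V^T-r^{-1}(x^{1/2}-x^{-1/2})\mathbf v\mathbf v^T\big)=\Delta_K(x)+r^{-1}\Theta(x).$$
Here $\Theta$ is independent of $r$, because $\mathbf v\mathbf v^T$ has rank at most one. For all but at most one $r$, this polynomial has degree at least $\deg\Delta_K$. Hence $\deg\Delta_K\le|m|+1$. Since $\ell\le2A$, this implies the stated bound. ∎

## 3. Proof of Theorem B

We use four known facts.

**(a)** If $K(m)$ is an L-space, then $2g(K)-1\le|m|$ [OS3, Corollary 1.4].

**(b)** A Seifert fibered rational homology sphere with base $\mathbb{RP}^2$ is an L-space [BGW].

**(c)** The boundary of a negative definite plumbing tree of spheres is an L-space if the weight of each vertex is at most minus its valence [OS1].

**(d)** If $m\neq0$, $K(m)$ is Seifert fibered over $S^2$, and $2g(K)-1>|m|$, then $g(K)=\deg\Delta_K$ ([Wu]; see also [Ga2, §1]).

Put $\Pi=a_1\cdots a_k$. Since $H_1(K(m))$ is finite, the base surface is $S^2$ or $\mathbb{RP}^2$. By (a), (b) and (d), we may assume that it is $S^2$, and it suffices to bound $\deg\Delta_K$.

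The Euler number $e$ of the fibration satisfies $|e|=|m|/\Pi$. Let $a\ge1$ be the index of the seiferter $c$. On the boundary of a neighborhood of $c$, let $\mu$ be the meridian and $h$ the fiber slope, and let $s_0$ be the normalized coefficient of $h$.

For a slope $\gamma\ne h$ with normalized coefficient $s$, the surgered manifold is Seifert fibered over $S^2$ with at most $k+1$ exceptional fibers. Its Euler number $e(s)$ is a fractional linear function of $s$. This function vanishes at $0$, has a pole at $s_0$, and equals $e$ at $\infty$. Thus
$$e(s)=\frac{es}{s-s_0}.$$
In terms of intersection numbers,
$$|e(s)-e|=\frac{|\gamma\cdot\mu|}{a\,|\gamma\cdot h|},\qquad |s-s_0|=\frac{|\gamma\cdot h|}{a\,|\gamma\cdot\mu|}.$$
Multiplying these gives $|es_0|=1/a^2$.

Put $\ell=1/((k+1)a^2)$. Let $\mathcal I$ be the interval of those $s$ that have the sign of $s_0$ and satisfy $|s_0|<|s|\le|s_0|+\ell$. On $\mathcal I$ we have $|e(s)|\ge|es_0|/\ell=k+1$.

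With one of its orientations, the surgered manifold bounds the standard negative definite star-shaped plumbing. The central vertex has weight at most $-|e(s)|\le-(k+1)$ and valence at most $k+1$. All other weights are at most $-2$. So the surgered manifold is an L-space by (c).

Apply Theorem 2.2 with $A=|s_0|+1\le2\max(\Pi/a^2,1)$. Since $1\le a\le\Pi$, we have $a^2A^{3/2}\le2^{3/2}\Pi^2$. Therefore
$$\deg\Delta_K\le87\cdot2^{3/2}(k+1)m^2\Pi^2\le250(k+1)m^2\Pi^2 .\tag{7}$$

For the last assertion of the theorem, note that $|m|=|H_1(Y)|$. If $Y$ is an L-space, use (a). Otherwise $Y$ is not a lens space, a connected sum of two lens spaces, or a prism manifold. Then its Seifert fibrations are nondegenerate [DMM1, Proposition 2.8], and their indices are determined by $Y$ [Sco, §3]. So the first assertion applies. ∎

## 4. Knots with a common surgery

The following construction is a form of the modified annulus twist of Abe, Jong, Luecke and Osoinach [AJLO], which builds on [Os]. That annulus twists apply to knots of unknotting number one was observed in [AJOT]. We give a self-contained version that yields an exact formula for the Alexander polynomial.

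**Proposition 4.1.** *Suppose that $K$ is unknotted by changing one positive crossing, and write $\Delta_K=1+(t-2+t^{-1})Q(t)$. Fix $n\in\mathbb Z$, and put $u_{-1}=u_0=1$ and $u_{j+1}=(2-n)u_j-u_{j-1}$. Then there are knots $K_j$, $j\ge0$, with*
$$K_j(n)\cong K(n),\qquad \Delta_{K_j}(t)=1+(t-2+t^{-1})\,Q(t^{u_j}).$$

*Proof.* **Step 1: a description of $K(n)$.** A crossing change is a band sum with a meridian. So $K$ is a coherently oriented band sum of an unknot $L_0$ and its meridian $L_1$, with $\operatorname{lk}(L_0,L_1)=+1$. The band misses the interior of the meridian disk $D_1$ bounded by $L_1$.

Identify the exterior of this Hopf link with $T^2\times I$. Its first homology $G$ has as a basis the meridians $\mu_0,\mu_1$ of $L_0,L_1$. In $G$ the longitudes are $\lambda_0=\mu_1$ and $\lambda_1=\mu_0$.

Let $H$ be a regular neighborhood of the union of the Hopf link and the band, and let $E=S^3-\operatorname{int}H$. Then $E$ is the exterior in $T^2\times I$ of an arc joining the two boundary tori, and $H_1(E)=G$. The boundary of $E$ consists of two once-punctured tori $\Sigma_0,\Sigma_1$ and an annulus.

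The disk dual to the band cuts $H$ into two solid tori. In each of them, the exterior of the arc of $K$ is a thickened torus minus a vertical arc, that is, a product $\Sigma_i\times I$. The meridian of the arc is a nonseparating curve on the inner face of this product. The two products are glued along the complements of annular neighborhoods of these curves. This proves the following statement, in which $\Sigma$ is a once-punctured torus.

> $(*)$ Surface-framed surgery on $\gamma\times\{\frac12\}\subset\Sigma\times I$, with $\gamma$ nonseparating, gives a copy of $H$ with dual knot $K$. That is, it gives two solid tori with meridians $\gamma\times\{0\}$ and $\gamma\times\{1\}$, joined by a 1-handle, and the dual knot is a band sum of their cores along this handle.

This holds for every nonseparating simple closed curve $\gamma$, since all such curves are equivalent under homeomorphisms of $\Sigma$.

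The slope $n$ on $K$ has distance one from the surface framing. The corresponding surgery on $\gamma\times\{\frac12\}$ cuts $\Sigma\times I$ along its middle level and reglues by a power of a Dehn twist. The result is again a product, so
$$K(n)=E\cup(\Sigma\times I).$$
From now on $\Sigma\times I$ denotes this product. Let $\iota_0,\iota_1:\Sigma\to E$ be its two ends. Both induce isomorphisms $H_1(\Sigma)\to G$. Put $\phi=\iota_{1*}\iota_{0*}^{-1}$.

Regard $\mu_i$ and $\lambda_i$ as curves on $\Sigma_i$. In $H-K$, both $\mu_i$ are homologous to $\mu_K$. The cycle $\lambda_0+\lambda_1$ is homologous to $K$ in $H$ and has linking number $2$ with $K$, so it is homologous to $\lambda_K+2\mu_K$ in $H-K$. Surgery imposes the relation $\lambda_K=-n\mu_K$. Hence
$$\phi(\mu_0)=\mu_1,\qquad \phi(\mu_1)=(2-n)\mu_1-\mu_0.\tag{8}$$
In particular, $\det\phi=1$ and $\operatorname{tr}\phi=2-n$.

**Step 2: the knots.** For $j\in\mathbb Z$ put $\mu_j=\phi^j(\mu_0)$. Let $\gamma_j\subset\Sigma$ be the simple closed curve with $\iota_{0*}\gamma_j=\mu_j$, so that $\iota_{1*}\gamma_j=\mu_{j+1}$.

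By $(*)$, surface-framed surgery on $\gamma_j\times\{\frac12\}\subset K(n)$ gives the Dehn filling of $T^2\times I$ along $\mu_j$ and $\mu_{j+1}$. These classes form a basis of $G$, so the result is $S^3$. Let $K_j$ be the dual knot. Then $K_0=K$, and $K(n)\cong K_j(n_j)$ for some integer $n_j$.

The knot $K_j$ is a coherent band sum of the oriented Hopf link with meridians $\mu_j,\mu_{j+1}$. This link has linking number $+1$, because $\phi^j$ preserves the orientation of $T^2$. The computation of (8), applied to $K_j$, now gives $\operatorname{tr}\phi=2-n_j$. Hence $n_j=n$.

**Step 3: the homology of $E$ with local coefficients.** Write $G$ multiplicatively, and let $\Lambda=\mathbb Z[G]$. Choose $*\in\partial\Sigma$, and use the arc $*\times I$ as the base point of $E$.

Filling in the drilled arc turns $(E,\Sigma_0)$ into $(T^2\times I,T^2\times0)$. It does so by attaching $(D^2\times I,D^2\times0)$ along $(S^1\times I,S^1\times0)$. The last three pairs are acyclic. By Mayer–Vietoris,
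$$H_*(E,\Sigma_0)=0\quad\text{with coefficients in any }\Lambda\text{-module}.\tag{9}$$

Let $\pi=\pi_1(\Sigma,*)$. The maps $\iota_i$ induce homomorphisms $\theta_i:\pi\to G$ and maps $\delta_i:\pi\to H_1(E,*;\Lambda)$, which satisfy
$$\delta_i(gg')=\delta_i g+\theta_i(g)\,\delta_i g',\qquad \partial\delta_i g=\theta_i(g)-1 .$$
By (9), $\delta_0$ takes any free basis of $\pi$ to a $\Lambda$-basis of $H_1(E,*;\Lambda)$.

Choose a basis $a,b$ of $\pi$ consisting of simple loops, such that $\zeta=aba^{-1}b^{-1}$ is the boundary loop, $\theta_0(a)=\mu_0$ and $\theta_0(ab)=\mu_1$. Put
$$z=\delta_0\zeta=\delta_1\zeta=(1-\theta_0 b)\,\delta_0a+(\theta_0a-1)\,\delta_0b .$$
Unique factorization in $\Lambda$ shows that $\ker\partial=\Lambda z$.

The automorphism $\psi$ of $\pi$ given by
$$\psi(a)=ab,\qquad\psi(b)=b(ab)^{-n}$$
fixes $\zeta$, so it is induced by a homeomorphism of $\Sigma$ fixing the boundary. By (8), $\theta_0\psi=\theta_1$. Hence $\eta=\delta_1-\delta_0\psi$ is a $\theta_1$-crossed homomorphism with values in $\Lambda z$, and
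$$0=\eta(\zeta)=(1-\theta_1b)\,\eta(a)+(\theta_1a-1)\,\eta(b).$$
By unique factorization again, there is a $P\in\Lambda$ such that
$$\delta_1g=\delta_0\psi(g)+(\theta_1g-1)Pz\tag{10}$$
for $g=a,b$. It follows that (10) holds for all $g\in\pi$.

Put $a_j=\psi^j(a)$ and $b_j=\psi^j(b)$. We claim that $P$ lies in $\Lambda'=\mathbb Z[\mu_0^{\pm1}]$. Let $E'$ be $E$ cut along the annulus $D_1\cap E$, whose boundary curves have class $\mu_0$. The simple loops $\iota_0(a_0)$ and $\iota_1(a_{-1})$ also have class $\mu_0$. So they can be isotoped, fixing the base point, into $E'$.

The argument for (9), with an annulus in place of $T^2$, shows that $H_1(E',*;\Lambda')$ is generated by $\delta_0a_0$ and $z$. Thus $\delta_1a_{-1}\in\Lambda'\delta_0a_0+\Lambda'z$. On the other hand, (10) gives
$$\delta_1a_{-1}=\delta_0a_0+(\mu_0-1)Pz .$$
The elements $\delta_0a_0$ and $z$ are independent over $\Lambda$. So $(\mu_0-1)P\in\Lambda'$, and hence $P=P(\mu_0)\in\Lambda'$.

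**Step 4: the Alexander polynomials.** Regard $a_j$ as a properly embedded arc in $\Sigma$. Its complement is an annulus with core $\gamma_j$. So the exterior of $K_j$ is $E$ with a 2-handle attached along $\iota_1(a_j)\,\iota_0(a_j)^{-1}$.

The abelianization of this exterior sends both $\mu_j$ and $\mu_{j+1}$ to $t$. By (8), it sends $\mu_{j-i}$ to $t^{u_i}$. In particular it sends $\mu_0$ to $t^{u_j}$. With these coefficients, $H_1(E,*)$ is free on $\delta_0a_j$ and $\delta_0b_j$, the kernel of $\partial$ is generated by $\delta_0b_j$, and $z=(t-1)\delta_0b_j$.

Since $\psi(a_j)=a_jb_j$, formula (10) shows that the 2-handle imposes the relation
$$0=\delta_1a_j-\delta_0a_j=\big(t+(t-1)^2P(t^{u_j})\big)\,\delta_0b_j .$$
Thus $\Delta_{K_j}\doteq1+(t-2+t^{-1})P(t^{u_j})$. The right side has value $1$ and derivative $0$ at $t=1$, so this is an equality. Taking $j=0$ gives $P=Q$. ∎

## 5. The initial surgeries

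**Proposition 5.1.** *For each $m\ge1$ there is a knot $J_m$, unknotted by changing one positive crossing, such that*
$$J_m(-m)\cong Y_m,\qquad\Delta_{J_m}=1+(t-2+t^{-1})\sum_{i=-m}^mt^i .$$

*Proof.* The fiber surface of $T$ is a plumbing of two positive Hopf bands. Cutting one of them presents $T$ as a coherent band sum of a positive Hopf link $C_0\cup C_1$ along a band $B$. Removing the full twist of the cut Hopf band gives a band $B'$ whose band sum is the unknot. This changes one crossing of $T$ from positive to negative.

Take a thin disk that contains the core of $B$, is perpendicular to $B$, and meets each $C_i$ once. Let $J$ be its boundary. Then $J$ is a band sum of a meridian $e_0$ of $C_0$ and a reversed meridian $-e_1$ of $C_1$. Define $J'$ from $B'$ in the same way.

Twisting $B$ twists the thin disk equally, and in both cases the two twisted strands are antiparallel. So $J'$ is obtained from $J$ by changing one crossing from positive to negative, in a ball disjoint from $C_0\cup C_1$. The oriented resolution of this crossing is $e_0\cup(-e_1)$.

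**The surgery.** Perform $0$-surgery on $J$ and $(-2)$-surgery on $C_0$. Slide $C_1$ over $C_0$ along $B$. It becomes the trefoil $T$ and misses the thin disk, and its $0$-framing becomes the framing $0-2+2=0$. Now $J$ is a $0$-framed meridian of $C_0$, so these two components cancel. Hence surgery on $(J,C_0,C_1)$ with coefficients $(0,-2,r)$ gives $T(r)$.

Take $r=-m/(2m+1)$. Surgery on the Hopf link alone gives a lens space whose first homology has order $|2m-(2m+1)|=1$, that is, $S^3$. Let $J_m$ and $J_m'$ be the images of $J$ and $J'$ in this sphere. The linking matrix of the Hopf link and its inverse are
$$M=\begin{pmatrix}-2&1\\1&r\end{pmatrix},\qquad M^{-1}=\begin{pmatrix}m&2m+1\\2m+1&4m+2\end{pmatrix}.$$
The knot $J$ has linking vector $\mathbf v=(1,-1)^T$. So its $0$-framing becomes the framing $-\mathbf v^TM^{-1}\mathbf v=-m$. This proves that $J_m(-m)\cong Y_m$.

**Unknotting.** Let $W$ be the solid torus obtained from the exterior of $C_1$ by $(-2)$-surgery on $C_0$. The curve $e_0$ is a core of $W$, and $[e_1]=2[e_0]$ in $H_1(W)$. So $J'$ has winding number one in $W$.

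The handle slide above, with $B'$ in place of $B$, shows that $0$-surgery on $J'$ turns $W$ into the exterior of the unknot. By Gabai [Gab], a knot in a solid torus that does not lie in a ball and has a nontrivial solid torus surgery is a closed braid. Hence $J'$ is a core of $W$. The complement of $W$ in the new $S^3$ is a solid torus, so $J_m'$ is trivial.

**The polynomial.** In the new $S^3$, the resolution $e_0\cup(-e_1)$ has linking number $2m+1$, as one reads from $M^{-1}$. Its components are the core of $W$ and a curve on a concentric torus that winds twice around $W$ in the opposite direction. The latter is therefore a $(2,\pm(2m+1))$ torus knot.

When the two components wind in the same direction, this Seifert link has Alexander polynomial
$$\frac{(x^2y)^{2m+1}-1}{x^2y-1},$$
where $y$ is the meridian of the core. For our orientation we substitute $x=t$ and $y=t^{-1}$. So the Conway-normalized polynomial of the resolution is
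$$(t^{1/2}-t^{-1/2})\sum_{i=-m}^mt^i,$$
with the sign fixed by the linking number. The skein relation now gives the formula for $\Delta_{J_m}$. ∎

## 6. Proof of Theorem A

Apply Proposition 4.1 to $J_m$ with $n=-m$. This gives knots $K_{m,j}$ with the required surgeries and Alexander polynomials. By induction $u_j\ge(m+1)^j$, and
$$\deg\Delta_{K_{m,j}}=mu_j+1 .$$
In particular, for fixed $m$ the knots are pairwise distinct.

**No seiferter.** The orbifold $S^2(2,3,13m+6)$ is hyperbolic. So every Seifert fibration of $Y_m$ is nondegenerate and has indices $2$, $3$ and $13m+6$. If $(K_{m,j},-m)$ has a seiferter, then (7) gives
$$m(m+1)^j<\deg\Delta_{K_{m,j}}\le36000\,m^2(13m+6)^2<2^{23}\,m(m+1)^3\le m(m+1)^{26}.$$
Hence $j<26$.

**Hyperbolicity.** Let $j\ge1$ and $K=K_{m,j}$. Since $u_j\ge2$, the polynomial $\Delta_K$ begins $t^{mu_j+1}-2t^{mu_j}+\cdots$. So $K$ is neither trivial nor a torus knot.

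Suppose that $K$ is a satellite, lying in a companion solid torus $W$. The manifold $Y_m$ contains no incompressible torus, so $\partial W$ compresses in the surgered $W$. If the surgered $W$ were reducible, the surgery would be a cabling surgery [Sch], and $Y_m$ would have a lens space summand. This is impossible, so the surgered $W$ is a solid torus.

By [Gab], $K$ is a closed braid in $W$, with some winding number $v\ge2$. Thus
$$\Delta_K(t)=\Delta_C(t^v)\,\Delta_{K'}(t),$$
where $C$ is the companion and $K'$ is the image of $K$ when $W$ is re-embedded as a standard solid torus. The manifold $K'(-m)$ is a union of two solid tori, so all coefficients of $\Delta_{K'}$ lie in $\{0,\pm1\}$ [OS2]. Since $v\ge2$, the ratio of the second coefficient of $\Delta_K$ to the first also lies in $\{0,\pm1\}$. But this ratio is $-2$.

So $K$ is not a satellite, and it is hyperbolic by Thurston's theorem. ∎
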